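\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MainTheorem1}{Theorem~\ref{thm:ineq}}
\newtheorem*{MainTheorem2}{Theorem~\ref{thm:facets}}
\newtheorem*{MainTheorem3}{Theorem~\ref{thm:faces}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pasm}{\mathrm{PASM}}
\newcommand{\M}{\mathcal{M}}

\title{Partial Alternating Sign Matrix Polytopes by Rounding Corner Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Heuer and Striker's inequality description of the partial alternating sign matrix polytope. If a matrix satisfies the inequalities, then adding the same number $t\in[0,1)$ to all of its corner sums and rounding down produces a partial alternating sign matrix, and averaging over $t$ returns the original matrix. Corner sums also give short proofs of the facet count and of the description of the face lattice.
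\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The convex hull of the $n\times n$ alternating sign matrices is the set of real matrices whose rows and columns sum to $1$ and whose partial row and column sums lie between $0$ and $1$. This analogue of the Birkhoff--von Neumann theorem is due to Behrend and Knight~\cite{BK} and to Striker~\cite{Striker}. Heuer and Striker~\cite{HS} dropped the requirement that full rows and columns sum to $1$, and studied the convex hull $\pasm(m,n)$ of the resulting $m\times n$ \emph{partial alternating sign matrices} (see Definition~\ref{def:pasm}).

This paper gives a simpler proof of their main theorem, the inequality description \cite[Theorem 4.6]{HS}. It holds for all positive integers $m$ and $n$.

\begin{MainTheorem1}
A real $m\times n$ matrix $X$ lies in $\pasm(m,n)$ if and only if
\[
0\leq\sum_{j'=1}^{j}X_{ij'}\leq 1\quad\text{and}\quad 0\leq\sum_{i'=1}^{i}X_{i'j}\leq 1
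\qquad(1\leq i\leq m,\ 1\leq j\leq n).
\]
\end{MainTheorem1}

The proof consists of checking one formula. If $s_{ij}$ are the corner sums of $X$, and $M^t$ is the matrix whose corner sums are $\lfloor s_{ij}+t\rfloor$, then the required convex combination is
\[
X=\int_0^1 M^t\,dt.
\]

We know of two earlier routes to the theorem. The proof in~\cite{HS}, which follows \cite{SS,Striker}, finds a path or cycle of fractional partial sums in a grid graph, perturbs $X$ in two opposite directions at its corners, and repeats this on both resulting matrices. The second route is that of Borsik, Frank, Madarasi, and Tak\'acs~\cite{BFMT}, who treat the larger class of prefix-bounded matrices; see also~\cite{Madarasi}. Row prefixes and column prefixes form two laminar families, so the coefficient matrix is totally unimodular by a lemma of Edmonds, and the Hoffman--Kruskal theorem gives integrality. Variants in~\cite{BFMT} use circulations or generalized polymatroids. (For ordinary alternating sign matrices, see also Brualdi and Dahl~\cite{BD}.) The proof below needs no graph, no induction, and no theorem about polyhedra, and it gives the matrices and their weights in closed form.

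Both of its ingredients are old. Corner sums of alternating sign matrices go back to Robbins and Rumsey~\cite{RR}; they appear for higher spin matrices in~\cite{BK} and for partial ones in~\cite{Heuer}. The closest precedent is their use by M\'esz\'aros, Morales, and Striker~\cite{MMS} to identify certain faces of the alternating sign matrix polytope with order polytopes; Heuer, Solhjem, and Striker~\cite{HSS} obtain such faces of $\pasm(m,n)$. Rounding all coordinates at one common threshold is a standard way to prove integrality; see Bertsimas, Teo, and Vohra~\cite{BTV}. It underlies the usual triangulations of order polytopes~\cite{Stanley} and of alcoved polytopes~\cite{LP}, which are defined by integer bounds on differences of coordinates. Our contribution is the observation that the two ingredients together handle the whole of $\pasm(m,n)$. We have not seen this argument in the literature on alternating sign matrix polytopes.

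Corner sums also shorten the proofs of the other two main results of~\cite{HS} on this polytope, Theorems 4.8 and 4.18 there. In the first, explicit test arrays replace a case analysis over pairs of inequalities. In the second, the dimension is read off directly; the terminology is explained in Definitions~\ref{def:grid} and~\ref{def:labeling}.

\begin{MainTheorem2}
For $m,n\geq 2$, the polytope $\pasm(m,n)$ has $4mn-3m-3n+5$ facets.
\end{MainTheorem2}

\begin{MainTheorem3}
Write $\M(F)$ for the vertex set of a face $F$. Then $\psi(F)=g(\M(F))$ defines an isomorphism from the face lattice of $\pasm(m,n)$ to the poset of sum-labelings of $\Gamma_{(m,n)}$, and $\dim F=\mathcal{R}(\psi(F))$.
\end{MainTheorem3}

The paper is arranged as follows. Section~\ref{sec:matrices} defines the matrices and their corner sums. Section~\ref{sec:polytopes} proves the three theorems. The results of~\cite{HS} on partial permutohedra are not treated here.

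\section{Matrices}
\label{sec:matrices}
In this section, we fix notation for partial sums and express them as differences of corner sums.

\subsection{Partial alternating sign matrices}
For a real $m\times n$ matrix $X$ and indices $1\leq i\leq m$, $1\leq j\leq n$, put
\[
r_{ij}(X)=\sum_{j'=1}^{j}X_{ij'},\qquad c_{ij}(X)=\sum_{i'=1}^{i}X_{i'j}.
\]
We call these $2mn$ numbers the \emph{partial sums} of $X$.

\begin{definition}[{\cite[Definition 2.5]{HS}}]
\label{def:pasm}
A \emph{partial alternating sign matrix} is a matrix all of whose partial sums belong to $\{0,1\}$. The set of those of size $m\times n$ is written $\pasm_{m,n}$.
\end{definition}

\begin{remark}
The definition in~\cite{HS} also asks for entries in $\{-1,0,1\}$. This is automatic, since $X_{ij}=r_{ij}-r_{i,j-1}$, where $r_{i0}=0$.
\end{remark}

\subsection{Corner-sum matrices}
We now introduce the coordinates used in all three proofs.

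\begin{definition}
The \emph{corner sums} of a real $m\times n$ matrix $X$ are
\[
s_{ij}=\sum_{i'=1}^{i}\sum_{j'=1}^{j}X_{i'j'}\qquad(0\leq i\leq m,\ 0\leq j\leq n).
\]
\end{definition}

\begin{lemma}
\label{lem:corner}
Taking corner sums is a linear bijection from the real $m\times n$ matrices to the real arrays $(s_{ij})$ with $s_{i0}=s_{0j}=0$ for all $i,j$. The partial sums are given by
\begin{equation}
\label{eq:diff}
r_{ij}=s_{ij}-s_{i-1,j},\qquad c_{ij}=s_{ij}-s_{i,j-1}.
\end{equation}
\end{lemma}

\begin{proof}
The identities~\eqref{eq:diff} are immediate from the definitions. Since the $r_{ij}$ determine $X$, the map is injective, and both spaces have dimension $mn$.
\end{proof}

\section{Partial alternating sign matrix polytopes}
\label{sec:polytopes}
In this section, we prove the three theorems. Subsection~\ref{subsec:ineq} contains the inequality description and the facet count, and Subsection~\ref{subsec:faces} treats the face lattice.

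\subsection{Vertices, inequality description, facets}
\label{subsec:ineq}
We start with the polytope and its vertices. Proposition~\ref{prop:vertices} is needed only for the face lattice.

\begin{definition}[{\cite[Definition 4.1]{HS}}]
The \emph{partial alternating sign matrix polytope} $\pasm(m,n)$ is the convex hull of $\pasm_{m,n}$ in $\mathbb{R}^{m\times n}$.
\end{definition}

\begin{proposition}[{\cite[Proposition 4.3]{HS}}]
\label{prop:vertices}
The vertex set of $\pasm(m,n)$ is $\pasm_{m,n}$.
\end{proposition}

\begin{proof}
Listing the partial sums is an injective linear map. It sends $\pasm(m,n)$ into the cube $[0,1]^{2mn}$, and each element of $\pasm_{m,n}$ to a vertex of that cube.
\end{proof}

\begin{theorem}
\label{thm:ineq}
A real $m\times n$ matrix $X$ lies in $\pasm(m,n)$ if and only if
\begin{equation}
\label{eq:ineq}
0\leq\sum_{j'=1}^{j}X_{ij'}\leq 1\quad\text{and}\quad 0\leq\sum_{i'=1}^{i}X_{i'j}\leq 1
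\qquad(1\leq i\leq m,\ 1\leq j\leq n).
\end{equation}
\end{theorem}

\begin{proof}
The inequalities hold on $\pasm_{m,n}$, hence on its convex hull.

Conversely, let $X$ satisfy~\eqref{eq:ineq}, and let $s_{ij}$ be its corner sums. For $0\leq t<1$, the numbers $\lfloor s_{ij}+t\rfloor$ vanish when $i=0$ or $j=0$, so by Lemma~\ref{lem:corner} they are the corner sums of a matrix $M^t$. For real $a$ and $b$,
\begin{equation}
\label{eq:floor}
a\leq b\leq a+1\quad\Longrightarrow\quad\lfloor a+t\rfloor\leq\lfloor b+t\rfloor\leq\lfloor a+t\rfloor+1.
\end{equation}
By~\eqref{eq:diff}, every partial sum of $M^t$ is therefore $0$ or $1$. That is, $M^t\in\pasm_{m,n}$.

As $t$ runs over $[0,1)$, the number $\lfloor a+t\rfloor$ equals $\lfloor a\rfloor+1$ on an interval of length $a-\lfloor a\rfloor$, and equals $\lfloor a\rfloor$ elsewhere. Hence $\int_0^1\lfloor a+t\rfloor\,dt=a$. So $\int_0^1M^t\,dt$ has the same corner sums as $X$, which gives
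\begin{equation}
\label{eq:average}
X=\int_0^1M^t\,dt.
\end{equation}
Since $M^t$ is a step function of $t$, this is a finite convex combination of elements of $\pasm_{m,n}$.
\end{proof}

\begin{example}
The matrix of \cite[Example 4.7]{HS} and its corner sums are
\[
X=\begin{pmatrix}0.2&0.4&0.3\\0.7&-0.3&-0.1\\0&0.5&-0.2\end{pmatrix},\qquad
(s_{ij})_{i,j\geq1}=\begin{pmatrix}0.2&0.6&0.9\\0.9&1&1.2\\0.9&1.5&1.5\end{pmatrix}.
\]
The matrix $M^t$ changes at $t=0.1,\ 0.4,\ 0.5,\ 0.8$, so~\eqref{eq:average} reads
\[
X=0.1\left(\begin{smallmatrix}0&0&0\\0&1&0\\0&0&0\end{smallmatrix}\right)
+0.3\left(\begin{smallmatrix}0&0&1\\1&0&-1\\0&0&0\end{smallmatrix}\right)
+0.1\left(\begin{smallmatrix}0&1&0\\1&-1&0\\0&0&0\end{smallmatrix}\right)
+0.3\left(\begin{smallmatrix}0&1&0\\1&-1&0\\0&1&0\end{smallmatrix}\right)
+0.2\left(\begin{smallmatrix}1&0&0\\0&0&1\\0&1&-1\end{smallmatrix}\right).
\]
\end{example}

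\begin{remark}
Each rounded corner sum jumps at most once, so~\eqref{eq:average} has at most $mn+1$ terms. If $NX$ is an integer matrix for a positive integer $N$, then the jumps occur at multiples of $1/N$, and
\[
NX=M^{0}+M^{1/N}+\cdots+M^{(N-1)/N}.
\]
This is an explicit form of the integer decomposition property, which is derived in~\cite{BFMT} from total unimodularity.
\end{remark}

\begin{remark}
As in~\eqref{eq:floor}, rounding preserves any integer upper or lower bound on $b-a$. The proof thus works for arbitrary integer bounds on the partial sums. In particular, it gives the inequality descriptions of the alternating sign matrix polytope \cite{BK,Striker} and of the convex hull of all $m\times n$ sign matrices \cite[Theorem 5.3]{SS}. Unlike the method of~\cite{BFMT}, it does not accommodate additional bounds on individual entries.
\end{remark}

To count facets, we use the standard fact that an irredundant system of inequalities for a full-dimensional polytope has exactly one inequality for each facet \cite[Chapter 8]{Schrijver}. The polytope $\pasm(m,n)$ is full-dimensional because it contains $0$ and the $mn$ matrix units.

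\begin{theorem}
\label{thm:facets}
For $m,n\geq 2$, the polytope $\pasm(m,n)$ has $4mn-3m-3n+5$ facets.
\end{theorem}

\begin{proof}
Order $\{1,\ldots,m\}\times\{1,\ldots,n\}$ componentwise, and write $p\lessdot q$ when $q$ covers $p$. In corner-sum coordinates, \eqref{eq:ineq} says that $0\leq s_q-s_p\leq1$ for all $p\lessdot q$, and that $0\leq s_p\leq 1$ for $p$ in the first row or column. Consider the subsystem
\begin{align}
&s_p\leq s_q&&\text{for }p\lessdot q,\label{eq:A}\\
&s_q\leq s_p+1&&\text{for }p\lessdot q\text{ with }q\geq(2,2),\label{eq:B}\\
&s_{11}\geq0,\quad s_{1n}\leq1,\quad s_{m1}\leq1.\label{eq:C}
\end{align}
It has $(2mn-m-n)+2(m-1)(n-1)+3=4mn-3m-3n+5$ members. It contains the chains $0\leq s_{11}\leq\cdots\leq s_{1n}\leq1$ and $0\leq s_{11}\leq\cdots\leq s_{m1}\leq1$, which imply all the omitted inequalities. It remains to give, for each member, an array violating that member alone. Let $[P]$ be $1$ if the statement $P$ holds and $0$ otherwise.

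For the pair $p\lessdot q$ in~\eqref{eq:A}, take $s_u=[u\geq p\text{ and }u\neq q]$. Its values are $0$ and $1$, so \eqref{eq:B} and \eqref{eq:C} hold. For $u\lessdot v$, we have $s_u>s_v$ exactly when $p\leq u$ and $v=q$, that is, when $(u,v)=(p,q)$.

For the pair $p\lessdot q$ in~\eqref{eq:B}, take $s_u=[u\not\leq p]+[u\geq q]$. This array is nonnegative and weakly increasing, and it is at most $1$ in the first row and column, so \eqref{eq:A} and \eqref{eq:C} hold. For $u\lessdot v$, we have $s_v>s_u+1$ exactly when $u\leq p$ and $v\geq q$, that is, when $(u,v)=(p,q)$.

For the three members of~\eqref{eq:C}, take $s_{ij}=-1$, $s_{ij}=1+[j=n]$, and $s_{ij}=1+[i=m]$, respectively. The last two use $n\geq2$ and $m\geq2$.
\end{proof}

\begin{remark}
The hypothesis $m,n\geq2$ is left implicit in~\cite{HS}, but it is necessary. If $m=1$ or $n=1$, the polytope is a simplex with $mn+1$ facets, whereas the formula gives $mn+2$.
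\end{remark}

\subsection{Face lattice}
\label{subsec:faces}
In this subsection, we recall the sum-labelings of \cite[Section 4.2]{HS} and prove Theorem~\ref{thm:faces}. The dimension formula comes from the familiar correspondence between flows in a plane graph and potentials on its faces (see, for example,~\cite{FK}); here the potentials are the corner sums.

\begin{definition}
\label{def:grid}
For $1\leq i\leq m$ and $1\leq j\leq n$, the \emph{grid graph} $\Gamma_{(m,n)}$ has an edge from $(i,j)$ to $(i,j+1)$, which carries the linear form $r_{ij}$, and an edge from $(i,j)$ to $(i+1,j)$, which carries $c_{ij}$. We write $x_e$ for the form carried by the edge $e$. The graph is drawn in matrix coordinates, with the pendant edges on the right and bottom extended, without crossings, to a common endpoint southeast of the grid.
\end{definition}

\begin{definition}
\label{def:labeling}
For $\M\subseteq\pasm_{m,n}$, let $g(\M)$ label each edge $e$ by the set $\{x_e(M):M\in\M\}$. The labelings $g(\M)$ are the \emph{sum-labelings}, and they are ordered by edgewise containment. If $\M\neq\emptyset$, the \emph{regions} of $\delta=g(\M)$ are the bounded faces of the plane graph formed by the edges labeled $\{0,1\}$, and $\mathcal{R}(\delta)$ is their number. By convention, $\mathcal{R}(g(\emptyset))=-1$.
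\end{definition}

We use one more standard fact \cite[Chapter 8]{Schrijver}. If a polytope is defined by linear inequalities and $X$ lies in the relative interior of a face $F$, then the affine hull of $F$ is obtained by turning the inequalities that are tight at $X$ into equations and discarding the others.

\begin{theorem}
\label{thm:faces}
Write $\M(F)$ for the vertex set of a face $F$. Then $\psi(F)=g(\M(F))$ defines an isomorphism from the face lattice of $\pasm(m,n)$ to the poset of sum-labelings of $\Gamma_{(m,n)}$, and $\dim F=\mathcal{R}(\psi(F))$.
\end{theorem}

\begin{proof}
The empty face corresponds to $g(\emptyset)$, so let $\delta=g(\M)$ with $\M\neq\emptyset$. Put
\[
A_\delta=\{Y\in\mathbb{R}^{m\times n}:x_e(Y)=a\text{ whenever }\delta(e)=\{a\}\},\qquad F_\delta=A_\delta\cap\pasm(m,n).
\]
Let $X$ be the average of the matrices in $\M$. For $a\in\{0,1\}$, we have $x_e(X)=a$ exactly when $\delta(e)=\{a\}$. By Theorem~\ref{thm:ineq}, $F_\delta$ is therefore the face with $X$ in its relative interior, and $A_\delta$ is its affine hull.

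Taking $\M=\M(F)$ gives $F_{\psi(F)}=F$, since the average of the vertices of $F$ lies in its relative interior. In the other direction, $\psi(F_\delta)\subseteq\delta$ by the definition of $A_\delta$, and $\delta\subseteq\psi(F_\delta)$ because $\M\subseteq\M(F_\delta)$ by Proposition~\ref{prop:vertices}. So $\psi$ and $\delta\mapsto F_\delta$ are mutually inverse, and both preserve containment.

Finally, $A_\delta$ is a translate of the space $L$ of matrices $Y$ such that $x_e(Y)=0$ for every edge $e$ with a one-element label. The graph $\Gamma_{(m,n)}$ has $mn$ bounded faces, one immediately southeast of each vertex $(i,j)$ with $i\leq m$ and $j\leq n$. Write the corner sum $s_{ij}$ of $Y$ in that face, and $0$ in the unbounded face. By~\eqref{eq:diff}, $x_e(Y)$ is the difference of the numbers on the two sides of $e$. Erasing the edges with one-element labels, we see that $Y\in L$ exactly when these numbers are constant on each face of the remaining graph and vanish on its unbounded face. By Lemma~\ref{lem:corner}, this leaves one free parameter for each region, so $\dim F_\delta=\dim L=\mathcal{R}(\delta)$.
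\end{proof}

\end{document}
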